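\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title{Crouzeix's Problem for Random Matrices and a Sharp\\ von Neumann Inequality for $R$-diagonal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in von Neumann's inequality for every $R$-diagonal operator and every centered disk containing its spectrum. The constant is an explicit function of the singular value distribution. It is the same for scalar and matrix-valued functions, and a M\"obius transformation attains it. We deduce the limit of the Crouzeix ratio for random matrices of single ring type, and a dimension-free bound on the degree of their extremal Blaschke products. For Ginibre matrices, almost surely, the ratio tends to $\sqrt2$ and the extremal degree is eventually exactly one. In each fixed dimension $n$, by contrast, every degree from $1$ to $n-1$ occurs on an open set.
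\end{abstract}

\section{Introduction}

\subsection{Motivation}

For a Hilbert space contraction $T$, von Neumann's inequality bounds $\|f(T)\|$ by the supremum of $|f|$ on the unit disk $\D$. For a general operator $A$ and an open set $\Omega$ containing its spectrum $\sigma(A)$, the corresponding problem is to find the \emph{spectral constant}
\[
C(A,\Omega):=\sup\{\|f(A)\|: f\in H_1^\infty(\Omega)\},
\]
where $H_1^\infty(\Omega)$ is the set of holomorphic functions on $\Omega$ bounded by $1$. A function attaining the supremum is called \emph{extremal} for $(A,\Omega)$.

The most studied choice of $\Omega$ is the interior of the numerical range $W(A)$. When $\sigma(A)\subset W(A)^\circ$, the number $\psi(A):=C(A,W(A)^\circ)$ is the \emph{Crouzeix ratio} of $A$. Crouzeix \cite{Cr04} conjectured that $\psi(A)\le2$, and Crouzeix and Palencia \cite{CP} obtained the bound $1+\sqrt2$. The conjecture was proved in 2026 by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}, and its matrix-valued version was proved in \cite{OAI}.

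These theorems settle the worst case. They leave open the value of $\psi(A)$ for the matrices one usually meets, and the functions that attain it. For an $n\times n$ matrix, an extremal function has the form $B\circ\phi$, where $\phi$ maps $W(A)^\circ$ conformally onto $\D$ and $B$ is a Blaschke product of degree at most $n-1$ \cite{Cr04}. We call $\deg B$ the \emph{degree} of the extremal function. Bickel, Gorkin, Greenbaum, Ransford, Schwenninger and Wegert \cite[Question~1.2]{BGGRSW} asked what this degree is. They showed that $n-1$ occurs on an open set of matrices, but in their experiments with random matrices the maximal degree had almost disappeared by $n=5$. Li \cite{Li} gave $3\times3$ examples of degree one.

The basic random model is the complex Ginibre matrix $G_n$, whose entries are independent centered complex Gaussians of variance $1/n$. Almost surely $\|G_n\|\to2$, and $W(G_n)$ tends to the disk of radius $\sqrt2$ \cite{CGLZ}; see \cite{BP} for other ensembles. Chen, Greenbaum and Trogdon \cite{CGT} studied spectral sets of $G_n$ in connection with GMRES and proved that $\limsup\psi(G_n)\le2$. The function $z$ gives the lower bound $\sqrt2$, which, to our recollection, is also the value suggested by their experiments.

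\subsection{Main Results}

We determine the limit of $\psi$ and bound the extremal degree for a class of ensembles that includes $G_n$. For Ginibre matrices the answer is as follows (Corollary~\ref{cor:models}). Almost surely,
\[
\psi(G_n)\to\sqrt2,\quad\text{and for all large $n$ every extremal function has degree exactly }1.
\]

The class consists of the ensembles that converge strongly to an \emph{$R$-diagonal operator}, that is, to a product $a=uh$ of a Haar unitary $u$ and a positive operator $h$ free from $u$. It includes the single ring model $U_n\Sigma_nV_n$ without outlying singular values, and random regular digraphs.

In Section~\ref{sec:constant} we prove a sharp von Neumann inequality for these limits. Let $\nu$ be the distribution of $h$, and let $r$ lie strictly between the spectral radius and the norm of $a$. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
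C(a,r\D)=\frac1r\,\min\Bigl\{\omega\ge\|a\|:\ \int\frac{d\nu(t)}{\omega^2-t^2}\le\frac1{\omega^2-r^2}\Bigr\}.
\end{equation}
The same constant works for matrix-valued functions, and a scalar M\"obius transformation attains it. For the circular operator $c$, the limit of $G_n$, the inequality reads
\[
\|f(c)\|\le\frac{r}{\sqrt{r^2-1}}\,\sup_{|z|<r}|f(z)|\qquad(1<r\le\sqrt2).
\]
Norms of particular functions of $R$-diagonal operators have been studied before: powers by Larsen \cite{La} and by Kemp and Speicher \cite{KS}, and resolvents by Haagerup, Kemp and Speicher \cite{HKS}. Inserted into Taylor series and Cauchy integrals, those estimates bound $C(c,r\D)$ by multiples of $(r-1)^{-1}$ and $(r-1)^{-3/2}$, respectively. The true order is $(r-1)^{-1/2}$.

In Section~\ref{sec:structure} we turn to extremal functions. Write $C(r)$ for the right side of \eqref{eq:intro}. Theorem~\ref{thm:degree} shows that every extremal function for $(a,r\D)$ is a finite Blaschke product in $z/r$, of degree at most
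\[
D(r):=-r\,C'(r-)/C(r).
\]

In Section~\ref{sec:matrices} we return to matrices. Suppose that $A_n$ converges strongly to $a$, and that the numerical radius $w$ of $a$ is less than $\|a\|$. Theorem~\ref{thm:random} shows that $\psi(A_n)\to C(w)$, and that for large $n$ every extremal function for $A_n$ has degree at most $D(w)$. For random $d$-regular digraphs with $d\ge3$, the limit is $\sqrt{2-1/d}$ and the degree is again one. The same argument shows that every degree from $1$ to $n-1$ occurs on an open set of $n\times n$ matrices (Theorem~\ref{thm:open}).

We do not use the 2026 proofs of Crouzeix's conjecture. Our methods leave two questions open.

\begin{question}
When $D(w)\ge2$, which degrees between $1$ and $D(w)$ occur for large random matrices?
\end{question}

\begin{question}
Does the completely bounded Crouzeix ratio of $G_n$ also tend to $\sqrt2$? Here the matrix coefficients may grow with $n$, so strong convergence does not apply.
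\end{question}

\section{Spectral Constants via Condition Numbers}\label{sec:constant}

Let $u$ be a Haar unitary and $h$ a positive operator, $*$-free in a von Neumann algebra with a faithful normal tracial state $\tau$. Set $a=uh$, acting by left multiplication on $\cH=L^2(W^*(u,h),\tau)$. Every $R$-diagonal operator has the $*$-distribution of such a product \cite[Lecture~15]{NS}. Since the trace is faithful, the norms considered below depend only on this distribution.

Let $\nu$ be the distribution of $h$. We assume that $\nu$ is not a point mass, since otherwise $a$ is a multiple of a unitary. Then
\[
r_0:=\Bigl(\int t^2\,d\nu\Bigr)^{1/2}<\|a\|=\max\operatorname{supp}\nu .
\]
The number $r_0$ is the spectral radius of $a$ \cite{HL}. For $\omega\ge\|a\|$, put
\[
m(\omega):=\int\frac{d\nu(t)}{\omega^2-t^2}\in(0,\infty],\qquad
R(\omega):=\Bigl(\omega^2-\frac1{m(\omega)}\Bigr)^{1/2}.
\]
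For $\omega>\|a\|$, differentiation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Lambda}
\frac{d(R^2)}{d(\omega^2)}=-\Lambda(\omega),\qquad
\Lambda(\omega):=\frac1{m(\omega)^2}\int\frac{d\nu(t)}{(\omega^2-t^2)^2}-1>0.
\end{equation}
Also $1/m(\omega)=\omega^2-r_0^2+O(\omega^{-2})$ at infinity. Hence $R$ decreases continuously and strictly from $r_1:=R(\|a\|)\le\|a\|$ to $r_0$. Define
\[
\omega(r):=\begin{cases}R^{-1}(r),& r_0<r\le r_1,\\ \|a\|,& r_1\le r\le\|a\|,\end{cases}
\qquad C(r):=\frac{\omega(r)}r .
\]
For $r_0<r<\|a\|$, this is the right side of \eqref{eq:intro}, and $\omega=\omega(r)$ satisfies
\begin{equation}\label{eq:admissible}
(\omega^2-r^2)\,m(\omega)\le1,\quad\text{with equality if }r\le r_1.
\end{equation}
The function $C$ decreases strictly from $\infty$ to $1$ on $(r_0,\|a\|]$.

\begin{theorem}\label{thm:main}
Let $r_0<r<\|a\|$. There is an invertible operator $S$ on $\cH$ such that
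\[
\|S\|\,\|S^{-1}\|=C(r)\quad\text{and}\quad\|SaS^{-1}\|\le r.
\]
Consequently, every bounded holomorphic matrix-valued function $F$ on $r\D$ satisfies
\begin{equation}\label{eq:vN}
\|F(a)\|\le C(r)\sup_{|z|<r}\|F(z)\|.
\end{equation}
Equality holds for a scalar M\"obius transformation of $r\D$ onto $\D$. In particular, $C(a,r\D)=C(r)$.
\end{theorem}

\subsection{The Upper Bound via a Similarity}

We sort the words of the free product by their first letter, a device familiar from Haagerup's inequality \cite{Ha}. A \emph{reduced word} is a product whose letters alternate between nonzero powers of $u$ and bounded functions of $h$ with trace zero. We include the empty word $1$. Reduced words span a dense subspace of $\cH$. By freeness, two words with different alternation patterns are orthogonal. For two words with the same pattern, the inner product is the product of the inner products of their letters.

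Let $\cN$ be the closed span of the words that begin with a function of $h$, and let $\cG=\cH\ominus\cN$. The map $\xi\otimes k\mapsto\xi(h)k$ gives the identifications
\[
\cH=L^2(\nu)\otimes\cG,\qquad \cG=1\otimes\cG,\qquad \cN=(L^2(\nu)\ominus\mathbb C)\otimes\cG,
\]
under which $h$ is multiplication by $t$ in the first factor. The spaces $u^j\cN$, $j\in\mathbb Z$, are mutually orthogonal. Put
\[
\cG_-:=\bigoplus_{j<0}u^j\cN,\qquad \cG_+:=\cG\ominus\cG_- .
\]
Let $P$ and $P'$ be the orthogonal projections onto $\cG_-\oplus\cN$ and $\cG_-$, respectively. Then
\begin{equation}\label{eq:shift}
u^*Pu=P',\qquad \ker P=\cG_+.
\end{equation}
The two spaces $L^2(\nu)\otimes\cG_\pm$ reduce $h$, $P$ and $P'$. If $E$ is the projection of $L^2(\nu)$ onto the constants, then
\begin{equation}\label{eq:blocks}
\begin{aligned}
&P=I,\quad P'=E\otimes I&&\text{on }L^2(\nu)\otimes\cG_-,\\
&P=(I-E)\otimes I,\quad P'=0&&\text{on }L^2(\nu)\otimes\cG_+.
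\end{aligned}
\end{equation}
The single projection $P$ produces the optimal similarity at every radius.

\begin{lemma}\label{lem:similarity}
We have $Pa=PaP$ and $\|Pa\|=r_0$. For $r_0<r<\|a\|$, the operator $S_r:=I+(C(r)-1)P$ satisfies
\begin{equation}\label{eq:stein}
a^*S_r^2a\le r^2S_r^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, $Pa=uP'h$. Since $h\cG_+=t\otimes\cG_+\subset\ker P'$, we get $Pa=PaP$. Also $\|Pa\|=\|hP'\|=\|t\|_{L^2(\nu)}=r_0$.

Write $C=C(r)$ and $\omega=rC$. Then
\[
r^2S_r^2-a^*S_r^2a=r^2\bigl(I+(C^2-1)P\bigr)-h\bigl(I+(C^2-1)P'\bigr)h .
\]
By \eqref{eq:blocks}, this operator acts only in the first factor of $L^2(\nu)\otimes\cG_\pm$. Its quadratic forms there are
\begin{align*}
Q_-(\xi)&=\int(\omega^2-t^2)|\xi|^2\,d\nu-(C^2-1)\Bigl|\int t\xi\,d\nu\Bigr|^2,\\
Q_+(\xi)&=\int(\omega^2-t^2)|\xi|^2\,d\nu-(\omega^2-r^2)\Bigl|\int\xi\,d\nu\Bigr|^2.
\end{align*}
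The Cauchy--Schwarz inequality with weight $\omega^2-t^2$, together with \eqref{eq:admissible}, gives $Q_+\ge0$. It also gives $Q_-\ge0$, because \eqref{eq:admissible} is equivalent to
\begin{equation}\label{eq:beta}
\beta:=\int\frac{t^2\,d\nu}{\omega^2-t^2}=\omega^2m(\omega)-1\le\frac{r^2}{\omega^2-r^2}=\frac1{C^2-1}.
\end{equation}
This proves \eqref{eq:stein}.
\end{proof}

Thus $T=S_raS_r^{-1}/r$ is a contraction, and $\|S_r\|\,\|S_r^{-1}\|=C(r)$. The matrix-valued von Neumann inequality for $T$ now yields \eqref{eq:vN}.

\subsection{The Lower Bound via M\"obius Transformations}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $r\ge r_1$, then $F(z)=z/r$ gives equality. Suppose that $r<r_1$. Then $\omega=\omega(r)>\|a\|$ and equality holds in \eqref{eq:beta}, so $C=C(r)$ satisfies $C^2=(1+\beta)/\beta$. Consider the bounded functions
\[
e(t):=\frac{\omega^2}{\omega^2-t^2},\qquad e_0:=e-(1+\beta),\qquad e_1:=\frac{te}{\omega},
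\]
and put $v_j:=\|e_j\|_{L^2(\nu)}^2$. The function $e_0$ has mean zero, and $v_0>0$ because $\nu$ is not a point mass. From $e_1^2=e(e-1)$ we get $v_1=v_0+\beta(1+\beta)$. Set
\[
\lambda:=\sqrt{v_0+v_1},\qquad \varepsilon:=\frac{\sqrt{\beta(1+\beta)}}{\lambda}\in(0,1),
\]
so that $C\beta=\varepsilon\lambda$ and $1+\beta=\varepsilon C\lambda$.

For $k=k_-+k_+\in\cG_-\oplus\cG_+$, define
\[
Xk:=e_1\otimes k_-+e_0\otimes k_+\in\ran P,\qquad
Yk:=e_0\otimes k_-+e_1\otimes k_+\in\ker P'.
\]
By \eqref{eq:shift}, $u^*Xk\in\cG_-$ and $uYk\in\cG_+$. Since $\|Xk\|^2+\|Yk\|^2=\lambda^2\|k\|^2$, the formula
\[
Vk:=\lambda^{-1}(u^*Xk+uYk)
\]
defines an isometry of $\cG$. It is not surjective: if $\eta\perp e_1$ and $l\in\cG_-$ are nonzero, then $u^*(\eta\otimes l)\in\cG_-$ is orthogonal to its range. By the Wold decomposition, $V$ has a unilateral shift as a direct summand. Hence there is a sequence of unit vectors $k$ with $Vk-k\to0$.

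Write $\approx$ for equality up to an error that tends to zero along this sequence. Then
\[
Xk\approx\lambda uk_-,\qquad uYk\approx\lambda k_+.
\]
Taking norms in the first relation gives $v_1\|k_-\|^2+v_0\|k_+\|^2\approx(v_0+v_1)\|k_-\|^2$. Therefore $\|k_\pm\|^2\to1/2$.

Let $\xi=e_1\otimes k_-+e\otimes k_+$. Since $te_1=\omega(e_0+\beta)$ and $te=\omega e_1$, we have
\begin{align*}
\xi&=Xk+(1+\beta)k_+\approx\lambda(uk_-+\varepsilon Ck_+),\\
(a/r)\xi&=Cu(\beta k_-+Yk)\approx\lambda(\varepsilon uk_-+Ck_+).
\end{align*}
It follows that
\[
(I-\varepsilon a/r)\xi\approx(1-\varepsilon^2)\lambda\,uk_-,\qquad
(a/r-\varepsilon I)\xi\approx(1-\varepsilon^2)\lambda C\,k_+.
\]
The norm of the second vector divided by that of the first tends to $C$. Thus $\|F(a)\|\ge C$ for $F(z)=(z/r-\varepsilon)/(1-\varepsilon z/r)$.
\end{proof}

By \eqref{eq:Lambda}, the quantity $D(r)=-rC'(r-)/C(r)$ exists and is finite for $r_0<r<\|a\|$. Explicitly,
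\[
D(r)=1+\frac{1}{C(r)^2\Lambda(\omega(r))}\quad(r\le r_1),\qquad D(r)=1\quad(r>r_1).
\]
At $r=r_1$, the number $\Lambda(\|a\|)\in(0,\infty]$ is given by the formula in \eqref{eq:Lambda}, and it is the limit of $\Lambda(\omega)$ by monotone convergence.

The $*$-distribution of $a$ is invariant under rotation. The closure of $W(a)$ is therefore the centered disk of radius
\[
w:=\tfrac12\|a+a^*\|.
\]

\begin{example}\label{ex:circular}
For the circular operator, $h^2$ has the Marchenko--Pastur law. Thus $m=m(\omega)\in(0,1/2]$ solves $\omega^2=1/m+1/(1-m)$, and $R^2=1/(1-m)$. We obtain $r_0=1$, $r_1=\sqrt2$, $\|a\|=2$ and
\[
C(r)=\frac r{\sqrt{r^2-1}},\qquad D(r)=\frac1{r^2-1}\qquad(1<r\le\sqrt2).
\]
Since $a+a^*$ is semicircular of variance $2$, we have $w=\sqrt2$. Hence $C(w)=\sqrt2$ and $D(w)=1$.
\end{example}

\begin{example}\label{ex:digraph}
The sum $a$ of $d\ge2$ free Haar unitaries is $R$-diagonal. The operator $\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$ is the adjacency operator of a $d$-regular forest. Kesten's formula \cite{Ke} therefore gives $\|a\|=2\sqrt{d-1}$ and
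\[
\omega\,m(\omega)=\frac s{s^2-1}\quad\text{for}\quad\omega=s+\frac{d-1}s,\quad s>\sqrt{d-1}.
\]
So $R^2=d+d(d-1)/s^2$, $r_0=\sqrt d$, $r_1=\sqrt{2d}$ and
\[
C(r)^2=\frac{(d-1)r^2}{d(r^2-d)},\qquad D(r)=\frac d{r^2-d}\qquad(d<r^2<2d).
\]
Since $a+a^*$ is the adjacency operator of the $2d$-regular tree, $w=\sqrt{2d-1}$. Hence $C(w)=\sqrt{2-1/d}$ and $D(w)=d/(d-1)$. Here $C(w)>\|a\|/w$, so $z/w$ is not extremal.
\end{example}

\section{Structure of Extremal Functions and States}\label{sec:structure}

The operator $f(a/r)$ need not attain its norm at a vector, so we use states. Let $b$ be any operator with $\sigma(b)\subset r\D$. We call $(f,\chi)$ an \emph{extremal pair} for $(b,r\D)$ if $f\in H^\infty_1(\D)$, $\chi$ is a state on the unital $C^*$-algebra $C^*(b)$, and
\[
\chi\bigl(f(b/r)^*f(b/r)\bigr)=C(b,r\D)^2.
\]
Every $f$ for which $f(z/r)$ is extremal belongs to such a pair.

\begin{theorem}\label{thm:degree}
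Let $r_0<r<\|a\|$, and let $(f,\chi)$ be an extremal pair for $(a,r\D)$.
\begin{enumerate}
\item[(i)] If $H$ is holomorphic on $\D$ with $\re H\ge0$ and $H(0)=1$, then
\[
\re\chi\bigl(H(a/r)\bigr)\ge\frac{r-r_0}{r+r_0}.
\]
\item[(ii)] The function $f$ is a finite Blaschke product, and $1\le\deg f\le D(r)$.
\item[(iii)] If $f$ has degree one and zero $\alpha$, then $|\alpha|^2\le(D(r)-1)/(D(r)+1)$.
\end{enumerate}
\end{theorem}

For matrices, the analogue of (i) with lower bound $0$ is \cite[Theorem~4.5]{BGGRSW}. Strict positivity is what will let us pass from the limit back to matrices.

We first fix the setting of the proof. Extend $\chi$ to a state on $B(\cH)$. Its GNS representation acts on a Hilbert space $\cL$, and $\chi$ is given by a unit vector $x\in\cL$. We keep the names $a$, $P$, $S_r$ for the images of these operators. The relations $Pa=PaP$, $\|Pa\|\le r_0$ and \eqref{eq:stein} remain valid. Write $C=C(r)>1$, $D=D(r)$, $S=S_r$ and $T=SaS^{-1}/r$. Then $T$ is a contraction with spectral radius less than $1$.

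The degree bound comes from differentiating \eqref{eq:stein} with respect to $r$.

\begin{lemma}\label{lem:loss}
If $\zeta\in\cL$ and $\|T\zeta\|=\|\zeta\|$, then
\[
\|P\zeta\|^2-\|PT\zeta\|^2\ge\|\zeta\|^2/D .
\]
\end{lemma}

\begin{proof}
Assume that $\|\zeta\|=1$. For small $\delta>0$, put $s=r(1-\delta)$ and
\[
\theta:=C(s)^2/C(r)^2-1=2D\delta+o(\delta).
\]
Then $S_s^2=S(I+\theta P)S$. Evaluating \eqref{eq:stein} for the radius $s$ at the vector $S^{-1}\zeta$ gives
\[
1+\theta\|PT\zeta\|^2\le(1-\delta)^2\bigl(1+\theta\|P\zeta\|^2\bigr).
\]
Subtract $1$, divide by $2D\delta$, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We have $C=\|S^{-1}f(T)Sx\|\le\|Sx\|\le C$, so $Px=x$. Put $y=f(T)x$. Then $\|S^{-1}y\|=1\ge\|y\|$, and thus
\begin{equation}\label{eq:xy}
Px=x,\qquad Py=0,\qquad\|y\|=1.
\end{equation}

(i) Let $q=r_0/r$, and let $T_0$ be the restriction of $PaP/r$ to $\ran P$. Then $\|T_0\|\le q$ and $Pa/r=PT=T_0P$. Hence, for $F$ holomorphic on $\D$,
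\begin{equation}\label{eq:measure}
\langle F(a/r)x,x\rangle=\langle F(T)x,x\rangle=\langle F(T_0)x,x\rangle=\int F\,d\mu ,
\end{equation}
where $\mu$ is a probability measure on $\{|z|=q\}$, obtained from a unitary dilation of $T_0/q$. Harnack's inequality now gives (i).

(ii) Let $U$ be the Sz.-Nagy dilation of $T$ \cite[Chapter~I]{SF}. It is a unitary on a space $\mathcal D_*\oplus\cL\oplus\mathcal D$, where $\cL\oplus\mathcal D$ is invariant under $U$ and $\mathcal D_*\oplus\cL$ is invariant under $U^*$. By \eqref{eq:measure}, the spectral measure of $U$ at $x$ has density
\[
\rho(e^{i\theta})=\int\frac{1-q^2}{|e^{i\theta}-z|^2}\,d\mu(z)\in\Bigl[\frac{1-q}{1+q},\frac{1+q}{1-q}\Bigr]
\]
with respect to normalized arc length. So $Jk:=k(U)x$ defines a map on $L^2(\mathbb T)$ that is bounded above and below. For $k\in H^2$, polynomial approximation shows that $Jk\in\cL\oplus\mathcal D$ and that its component in $\cL$ is $k(T)x$.

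In particular, $1=\|y\|\le\|Jf\|\le1$. Therefore $Jf=y$, and $f$ is inner because $\rho>0$. It is not constant, since $y\perp x$ by \eqref{eq:xy}.

For an inner function $\Theta$, write $K_\Theta=H^2\ominus\Theta H^2$. We have
\[
K_{zf}=H^2\cap f\,\overline{H^2}=K_f\oplus\mathbb Cf=\mathbb C\oplus zK_f .
\]
Let $k=f\bar l\in K_{zf}$, and choose polynomials $p_j\to l$ in $H^2$. Then $Jk=\lim p_j(U)^*y$ lies in $\mathcal D_*\oplus\cL$. As it also lies in $\cL\oplus\mathcal D$, the closed subspace $\mathcal F:=JK_{zf}$ is contained in $\cL$.

Both $\mathcal E:=JK_f$ and $U\mathcal E=J(zK_f)$ have codimension one in $\mathcal F$. Hence $T=U$ on $\mathcal E$, and $T|_{\mathcal E}$ extends to a unitary $Z$ of $\mathcal F$. Let $Q$ be the compression of $P$ to $\mathcal F$, so that $0\le Q\le I$. By Lemma~\ref{lem:loss},
\begin{equation}\label{eq:count}
\langle(Q-Z^*QZ)\zeta,\zeta\rangle\ge\|\zeta\|^2/D\qquad(\zeta\in\mathcal E).
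\end{equation}
Thus $Q\ge Z^*QZ+I/D$ modulo an operator of finite rank. If $\mathcal F$ were infinite-dimensional, the essential norm would satisfy $\|Q\|_e\ge\|Q\|_e+1/D$, which is impossible. So $d:=\dim K_f$ is finite, and $f$ is a Blaschke product of degree $d$.

Now $Q-Z^*QZ$ has trace zero. By \eqref{eq:count}, an orthonormal basis of $\mathcal E$ contributes at least $d/D$ to this trace. The remaining basis vector of $\mathcal F$ contributes at least $-1$. Hence $d\le D$.

(iii) We may assume that $f(z)=(z-\alpha)/(1-\bar\alpha z)$. The identity $(I-\bar\alpha T)y=(T-\alpha I)x$ says that $T(x+\bar\alpha y)=\alpha x+y$. By \eqref{eq:xy}, both $x+\bar\alpha y$ and $\alpha x+y$ have squared norm $1+|\alpha|^2$. Lemma~\ref{lem:loss} gives $1-|\alpha|^2\ge(1+|\alpha|^2)/D$, which is (iii).
\end{proof}

\begin{remark}
The bound in (ii) is attained in every degree. For the circular operator, $\|c^d\|^2=(d+1)^{d+1}/d^d$ \cite{La}. At $r^2=1+1/d$, Example~\ref{ex:circular} gives $D(r)=d$ and $C(r)^2=d+1=\|(c/r)^d\|^2$. So $(z/r)^d$ is extremal there, in addition to a M\"obius transformation.
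\end{remark}

\section{Extremal Functions of Matrices}\label{sec:matrices}

\subsection{Strongly Convergent Sequences}

We say that matrices $A_n$, of any sizes, \emph{converge strongly} to an operator $b$ if
\[
\|p(A_n,A_n^*)\|\to\|p(b,b^*)\|
\]
for every noncommutative polynomial $p$. The usual definition also asks for convergence of traces, which we do not need.

\begin{theorem}\label{thm:random}
Let $a$ be as in Section~\ref{sec:constant}, with numerical radius $w$, and let $A_n$ converge strongly to $a$.
\begin{enumerate}
\item[(i)] For $r_0<r\le\|a\|$, we have $C(A_n,r\D)\to C(r)$.
\item[(ii)] We have $w>r_0$. For large $n$ we have $\sigma(A_n)\subset W(A_n)^\circ$, and $\psi(A_n)\to C(w)$.
\item[(iii)] If $w<\|a\|$, then for all large $n$ every extremal function for $(A_n,W(A_n)^\circ)$ has degree between $1$ and $D(w)$.
\end{enumerate}
\end{theorem}

For (iii), compactness alone is not enough: the extremal Blaschke products might have extra zeros that escape to the unit circle. The next lemma rules this out. It combines the normal families argument of \cite[Theorem~3.8]{BGGRSW} with a variation like that in \cite[Theorem~4.5]{BGGRSW}.

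\begin{lemma}\label{lem:transfer}
Let $A_n$ converge strongly to an operator $b$ with $\overline{W(b)}=w\overline\D$ and $\sigma(b)\subset w\D$.
\begin{enumerate}
\item[(i)] If $\sigma(b)\subset r\D$, then $C(A_n,r\D)\to C(b,r\D)$.
\item[(ii)] For large $n$ we have $\sigma(A_n)\subset W(A_n)^\circ$, and $\psi(A_n)\to C(b,w\D)$. Every locally uniform subsequential limit of extremal functions for $(A_n,W(A_n)^\circ)$ is extremal for $(b,w\D)$.
\item[(iii)] Let $\Delta$ be a set of positive integers. Suppose that, for every extremal pair $(f,\chi)$ for $(b,w\D)$, the function $f$ is a Blaschke product with degree in $\Delta$, and $\re\chi(H(b/w))>0$ whenever $H$ is holomorphic on $\D$ with $\re H\ge0$ and $H(0)=1$. Then, for all large $n$, every extremal function for $(A_n,W(A_n)^\circ)$ has degree in $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $s<r$ larger than the spectral radius of $b$. Then $\|b^k\|<s^k$ for some $k$, and so $\|A_n^k\|<s^k$ for large $n$. Hence there is a constant $L$ such that $\|A_n^j\|\le Ls^j$ for all $j$ and all large $n$.

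Suppose that holomorphic functions $F_n$ converge to $F$ uniformly on a centered disk of radius greater than $s$. By Cauchy's estimates, the Taylor series of $F_n(A_n)$ converge uniformly in $n$. Truncating these series gives
\begin{equation}\label{eq:normconv}
\|F_n(A_n)\|\to\|F(b)\|.
\end{equation}
Together with Montel's theorem, this proves (i).

(ii) The support function of $W(A_n)$ is $\|\re(e^{-i\theta}A_n)+MI\|-M$, where $M$ is any sufficiently large constant. These functions are equicontinuous in $\theta$ and tend to $w$. So $W(A_n)\to w\overline\D$ in the Hausdorff metric. By the proof of (i), $\sigma(A_n)\subset W(A_n)^\circ$ for large $n$.

Let $\phi_n:W(A_n)^\circ\to\D$ be the conformal map with $\phi_n(0)=0$ and $\phi_n'(0)>0$, and put $T_n=\phi_n(A_n)$. By Carath\'eodory's kernel theorem, $\phi_n(z)\to z/w$ locally uniformly on $w\D$. If $B_n\to B$ locally uniformly on $\D$, then \eqref{eq:normconv} gives $\|B_n(T_n)\|\to\|B(b/w)\|$. Montel's theorem now yields (ii).

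(iii) Suppose that the conclusion fails. Along a subsequence, there are extremal functions $B_n\circ\phi_n$ whose degree is not in $\Delta$. Choose unit vectors $x_n$ with
\[
B_n(T_n)^*B_n(T_n)x_n=\psi(A_n)^2x_n .
\]
Passing to a further subsequence, we may assume that $B_n\to B$ locally uniformly, and that
\[
\chi(p(b,b^*)):=\lim_n\langle p(A_n,A_n^*)x_n,x_n\rangle
\]
exists for every $p$. By strong convergence, $\chi$ is well defined and extends to a state on $C^*(b)$. Truncating Taylor series as in (i), we see that $(B,\chi)$ is an extremal pair. Hence $B$ is a Blaschke product of some degree $d\in\Delta$.

By Hurwitz's theorem, $B_n$ has $d$ zeros that converge to the zeros of $B$. Factor $B_n=\widetilde B_ng_n$, where $\widetilde B_n$ is a Blaschke product with exactly these zeros, $g_n\in H_1^\infty(\D)$ and $g_n(0)\ge0$. Since $|\widetilde B_n|\to|B|$, we have $g_n\to1$ locally uniformly. Write $g_n(0)=e^{-\delta_n}$. Then $\delta_n\to0$. Also $\delta_n>0$, since otherwise $g_n=1$ and $B_n$ would have degree $d$.

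On each disk $\{|z|<t\}$ with $t<1$, the functions $H_n:=-\delta_n^{-1}\log g_n$ are eventually holomorphic, with $\re H_n\ge0$ and $H_n(0)=1$. Along a subsequence, they converge locally uniformly on $\D$ to a function $H$ with the same properties. Thus $(1/g_n-1)/\delta_n\to H$ locally uniformly. Truncating Taylor series once more, we obtain
\[
\re\langle g_n(T_n)^{-1}x_n,x_n\rangle=1+\delta_n\bigl(\re\chi(H(b/w))+o(1)\bigr)>1
\]
for large $n$. On the other hand, $\|\widetilde B_n(T_n)\|\le\psi(A_n)$, and so
\[
\psi(A_n)^2\,\bigl|\langle g_n(T_n)^{-1}x_n,x_n\rangle\bigr|
=\bigl|\langle\widetilde B_n(T_n)x_n,B_n(T_n)x_n\rangle\bigr|\le\psi(A_n)^2.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By the theorem of Okubo and Ando \cite{OA}, a disk containing the numerical range is a $2$-spectral set. So $C(a,r\D)\le2$ for all $r>w$. Since $C(r)\to\infty$ as $r\to r_0$, Theorem~\ref{thm:main} forces $w>r_0$. Thus Lemma~\ref{lem:transfer} applies with $b=a$.

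Parts (i) and (ii) now follow from Theorem~\ref{thm:main}, or from von Neumann's inequality if the radius equals $\|a\|$. For (iii), Theorem~\ref{thm:degree} verifies the hypothesis of Lemma~\ref{lem:transfer}(iii) with $\Delta=\{1,\dots,\lfloor D(w)\rfloor\}$.
\end{proof}

\subsection{Random Matrices}

\begin{corollary}\label{cor:models}
\leavevmode
\begin{enumerate}
\item[(i)] Let $G_n$ be complex Ginibre matrices. Almost surely, $\psi(G_n)\to\sqrt2$, and for all large $n$ every extremal function for $(G_n,W(G_n)^\circ)$ is a conformal map of $W(G_n)^\circ$ onto $\D$. The zeros of these maps tend to $0$.
\item[(ii)] Let $A_n=U_n\Sigma_nV_n$, where $U_n$ and $V_n$ are independent Haar unitary matrices and $\Sigma_n\ge0$ is deterministic. Suppose that the empirical spectral distribution of $\Sigma_n$ tends to a compactly supported measure $\nu$ that is not a point mass, and that $\sigma(\Sigma_n)\to\operatorname{supp}\nu$ in the Hausdorff metric. Then the conclusions of Theorem~\ref{thm:random} hold almost surely.
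\item[(iii)] Fix $d\ge2$. Let $A_n$ be the sum of $d$ independent uniform $n\times n$ permutation matrices, restricted to the orthogonal complement of the constant vectors. Then $\psi(A_n)\to\sqrt{2-1/d}$ in probability. With probability tending to $1$, every extremal function has degree one if $d\ge3$, and degree at most two if $d=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Independent GUE matrices almost surely converge strongly to free semicircular operators \cite{HT}. Hence $G_n$ almost surely converges strongly to the circular operator. Apply Theorem~\ref{thm:random} and Example~\ref{ex:circular}. The assertion about zeros follows from Lemma~\ref{lem:transfer}(ii) and Theorem~\ref{thm:degree}(iii), since $D(w)=1$.

In (ii), the matrices almost surely converge strongly to the $R$-diagonal operator with singular value distribution $\nu$, by \cite[Theorem~1.4]{CM}.

In (iii), the restricted permutation matrices converge strongly in probability to free Haar unitaries \cite{BC}. Every subsequence therefore has a further subsequence along which strong convergence holds almost surely. Apply Theorem~\ref{thm:random} and Example~\ref{ex:digraph}.
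\end{proof}

\subsection{Matrices of Fixed Size}

The degree one in Corollary~\ref{cor:models}(i) is a phenomenon of large dimension. For fixed $n$, each degree from $1$ to $n-1$ has positive probability. The case $d=n-1$ of the following theorem is \cite[Theorem~3.8]{BGGRSW}.

\begin{theorem}\label{thm:open}
Let $1\le d\le n-1$. There is a nonempty open set of $n\times n$ matrices $A$ for which $\sigma(A)\subset W(A)^\circ$ and every extremal function for $(A,W(A)^\circ)$ has degree exactly $d$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the $(d+1)\times(d+1)$ Crabb matrix. Its only nonzero entries are $\sqrt2,1,\dots,1,\sqrt2$ on the subdiagonal, or the single subdiagonal entry $2$ if $d=1$. By \cite[Theorem~3.9]{BGGRSW} and its proof, $W(\Gamma)=\overline\D$, $C(\Gamma,\D)=2$, and the extremal functions are the unimodular multiples of $z^d$. The same statements hold for the $n\times n$ matrix $b=\Gamma\oplus0$.

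Let $x$ be the first coordinate vector. Then $(b^d)^*b^d=4xx^*$, so the state $\chi$ in any extremal pair is the vector state at $x$. Hence $\chi(H(b))=H(0)$ for every $H$ holomorphic on $\D$. Every sequence tending to $b$ in norm converges strongly to $b$, and Lemma~\ref{lem:transfer} applies to it with $\Delta=\{d\}$. So some neighborhood of $b$ has the required property.
\end{proof}

\end{document}
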